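\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bth}{{\bm\theta}}
\newcommand{\tth}{{\widetilde{\bm\theta}}}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Optimal Differentially Private Ranking\\ without Leave-One-Out Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose each pair among $n$ items is compared with probability $p$. Cai, Chakraborty and Wang proved that a perturbed maximum likelihood estimator of the items' scores is $\varepsilon$ edge differentially private and has entrywise error of order $\sqrt{\log n/(np)}+\log n/(np\varepsilon)$. The known proofs of this bound use leave-one-out analysis. We give a short, self-contained proof in which privacy itself supplies the required independence. Given the private estimate, the comparison graph is still nearly random, so an item with extreme error has many opponents whose errors are far from its own. The stationarity equation of that one item then yields the bound. The same argument applies under individual differential privacy, and it recovers the optimal rate of the non-private regularized estimator.
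\end{abstract}

\noindent{\bf Keywords:} differential privacy, Bradley--Terry--Luce model, entrywise error, maximum principle

\section{Introduction}

Surveys, recommender systems and peer assessments often ask people to choose between two items. The choices can be sensitive, and a ranking computed from them should not disclose any one of them. Differential privacy (DP) \cite{DMNS} makes this requirement precise. A ranking is correct only if every item is scored accurately, so the cost of privacy should be measured in the $\ell_\infty$ norm.

Cai, Chakraborty and Wang \cite{CCW} determined this cost. Their main theorem \cite[Theorem 2.1]{CCW} bounds the $\ell_\infty$ error of a randomly perturbed maximum likelihood estimator (MLE). Its proof is difficult because the estimator depends on the comparison graph, so concentration inequalities cannot be applied directly to the errors of an item's opponents. They remove the dependence by running gradient descent on the objective and on $n$ leave-one-out versions of it, and by propagating four error bounds along the iterations. We show that the privacy guarantee already controls this dependence.

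\subsection{Main Results and Our Contribution}

{\bf A short proof of the entrywise bound}. Theorem \ref{thm:main} contains \cite[Theorem 2.1]{CCW}, with the same estimator, link functions, sparsity range, rate and failure probability. Let $\bm u$ be the error vector and let $\omega=\max_j u_j-\min_j u_j$. The proof has two steps.
\begin{itemize}
\item At one of the two extreme coordinates of $\bm u$, say $i$, at least half of all items $j$ satisfy $|u_i-u_j|\ge\omega/2$. The item $i$ and the set of these $j$ are functions of a private output. Hence, as for a fixed item and a fixed set, there are $\gtrsim np$ comparisons between them.
\item Since $u_i$ is extreme, all comparisons of $i$ push its stationarity equation in the same direction. So $np\cdot\min(\omega,1)$ is bounded, up to a constant, by the noise and the ridge bias in that equation.
\end{itemize}
There is no auxiliary estimator, no iteration, no preliminary $\ell_2$ bound and no spectral estimate for the graph. The only probabilistic tool is the exponential Markov inequality. The whole proof, privacy included, is in Appendices \ref{app:privacy}--\ref{app:main}.

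\medskip\noindent
{\bf Consequences and optimality}. The argument extends to individual DP (Theorem \ref{thm:individual}). With the noise used only as a device of proof, it also gives the non-private rate (Corollary \ref{cor:nonprivate}). For completeness we include a standard packing argument for the matching lower bound (Theorem \ref{thm:lower}). The nonparametric counting algorithms of \cite{CCW} are not treated here.

\subsection{Related Work}

For the Bradley--Terry--Luce (BTL) model without privacy, the sharp entrywise rate for all $np\gtrsim\log n$ was obtained for the regularized MLE by Chen, Fan, Ma and Wang \cite{CFMW}, whose leave-one-out scheme \cite{CCW} follows. Chen, Gao and Zhang \cite{CGZ} treated the unregularized MLE, with a final leave-one-out step that needs no gradient descent. The work closest to ours after \cite{CCW} is that of Xia and Gu \cite{XG}. They reprove the private bound for the logistic link by comparing the estimator directly with $n$ leave-one-out estimators. They already allow smaller $\varepsilon$ on dense enough graphs, and a ridge penalty that depends only on $\varepsilon$.

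A second line of work starts, as we do, from the items with extreme error. It goes back to Simons and Yao \cite{SY} for the complete graph. On sparse graphs it proceeds through a chain of level sets \cite{HYTC,HXC,YM}, and the resulting bounds on Erd\H{o}s--R\'enyi graphs are larger than the optimal rate by a factor $\log n$. The electrical-network analysis of \cite{HLX} requires $np\gg\log^2 n$. In our proof a single level set suffices.

The privacy calculation is the usual one for objective perturbation \cite{CMS,KST}, as carried out for this model in \cite{CCW}. The principle that a private output cannot overfit independent data is due to Dwork et al.\ \cite{DFHPRR}. Jung et al.\ \cite{JLNRSS} derived it from the conditional law of the data given the output, and Steinke and Ullman \cite{SU} used privacy as a tool for proving tail bounds. Our Lemma \ref{lem:decouple} is a lower-tail variant of an argument of Steinke, Nasr and Jagielski \cite[Proposition 5.1]{SNJ}. What is new, to our knowledge, is applying this principle to the extreme coordinate of the estimator's own error, where it replaces leave-one-out analysis.

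\subsection{Organization}

Section \ref{sec:edge} states the upper and lower bounds under edge DP, and Section \ref{sec:individual} does the same under individual DP. Section \ref{sec:discussion} discusses the scope of the method. Appendices \ref{app:edge} and \ref{app:individual} contain all proofs.

\subsection{Notation}

Throughout, $n\ge2$ and $[n]=\{1,\dots,n\}$. The standard basis vectors of $\R^n$ are $\bm e_1,\dots,\bm e_n$, the all-ones vector is $\bm 1$, and $\bar v=\bm 1^\top\bm v/n$. The Laplace$(\lambda)$ distribution has density $e^{-|x|/\lambda}/(2\lambda)$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide factors depending only on the constants in the hypotheses.

\section{Optimal Ranking under Edge Differential Privacy}\label{sec:edge}

\subsection{Problem Formulation under Edge DP}

{\bf The model}. The items have unknown scores
\[
\bth^*\in\Theta=\{\bth\in\R^n:\ \|\bth\|_\infty\le1,\ \bm 1^\top\bth=0\}.
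\]
Both normalizations are also used in \cite{CCW}. We write $(a,b)$ for a comparison in which $a$ beats $b$. The data consist of independent \emph{records}, one for each pair $i<j$. The record is empty with probability $1-p$, equals $(i,j)$ with probability $pF(\theta_i^*-\theta_j^*)$, and equals $(j,i)$ otherwise. The link function $F$ and the loss $\ell=-\log F$ are assumed throughout to satisfy the conditions of \cite{CCW}, which hold for the logistic link of the BTL model.
\begin{enumerate}
\item[(A0)] $F:\R\to[0,1]$ is strictly increasing, and $F(x)+F(-x)=1$.
\item[(A1)] $F'\le\kappa_1F(1-F)$. In particular, $|\ell'|\le\kappa_1$ and $F'\le\kappa_1/4$.
\item[(A2)] $0<\ell''\le\kappa_2$ on $\R$, and $\ell''\ge1/\kappa_2$ on $[-4,4]$.
\end{enumerate}

\noindent
{\bf Edge differential privacy}. A data set $y$ is a finite multiset of comparisons. Call $y$ and $y'$ \emph{adjacent} if each is obtained from a common data set by adding at most one comparison. An algorithm $M$ is $(\varepsilon,\delta)$ edge DP if $\Pro(M(y)\in A)\le e^\varepsilon\Pro(M(y')\in A)+\delta$ for all adjacent $y,y'$ and all measurable $A$. This covers the two kinds of adjacency in \cite{CCW}, reversing an outcome and moving an edge. It also covers inserting or deleting a comparison, which our proof uses.

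\subsection{Parametric Estimation under Edge DP}

\subsubsection{The Estimator and Its Upper Bound}

Define the negative log-likelihood and its regularized version by
\[
\cL(\bth;y)=\sum_{(a,b)\in y}\ell(\theta_a-\theta_b),\qquad
\cR(\bth;y)=\cL(\bth;y)+\frac\gamma2\|\bth\|_2^2 .
\]
The estimator of \cite{CCW} is
\begin{equation}\label{eq:estimator}
\tth=\argmin_{\bth\in\R^n}\ \cR(\bth;y)+\bm w^\top\bth,
\end{equation}
where $w_1,\dots,w_n$ are i.i.d.\ Laplace$(\lambda)$ and independent of the data. We state privacy first, because the proof of accuracy depends on it.

\begin{proposition}\label{prop:privacy}
If $\lambda\ge8\kappa_1/\varepsilon$ and $\gamma\ge4\kappa_2/\varepsilon$, then for each data set $y$ the estimator $\tth$ has a positive density $f_y$, and $f_y\le e^\varepsilon f_{y'}$ everywhere for adjacent $y,y'$. In particular, $\tth$ is $(\varepsilon,0)$ edge DP.
\end{proposition}

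\begin{proposition}\label{prop:accuracy}
Let $\lambda\ge8\kappa_1$ and $\gamma\ge4\kappa_2$. Put $d=np$ and
\[
B=7\kappa_1\sqrt{d\log n}+12\lambda\log n+\gamma .
\]
If $d\ge100\log n$ and $d>10\kappa_2B$, then with probability at least $1-6n^{-5}$ the error $\bm u=\tth-\bth^*$ satisfies
\begin{equation}\label{eq:accuracy}
\|\bm u-\bar u\bm 1\|_\infty\le\frac{40\kappa_2B}{d},\qquad
|\bar u|\le\frac{12\lambda}{\gamma}\sqrt{\frac{\log n}{n}} .
\end{equation}
\end{proposition}

Substituting $\lambda=8\kappa_1/\varepsilon$ gives the main theorem.

\begin{theorem}\label{thm:main}
For every $c_0>0$ there are $c_1,C>0$, depending only on $c_0,\kappa_1,\kappa_2$, with the following property. Suppose that $0<\varepsilon\le1$, $p\ge c_1\log n/(n\varepsilon)$, $\lambda=8\kappa_1/\varepsilon$ and
\[
\frac{4\kappa_2}{\varepsilon}\le\gamma\le c_0\Big(\sqrt{np\log n}+\frac{\log n}{\varepsilon}\Big).
\]
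Then $\tth$ is $(\varepsilon,0)$ edge DP, and with probability at least $1-6n^{-5}$,
\begin{equation}\label{eq:main}
\|\tth-\bth^*\|_\infty\le C\bigg(\sqrt{\frac{\log n}{np}}+\frac{\log n}{np\varepsilon}\bigg).
\end{equation}
\end{theorem}

On this event $\tth$ identifies the top $k$ items whenever the $k$th and $(k+1)$th largest scores differ by more than twice the bound.

\begin{remark}
Theorem 2.1 of \cite{CCW} is the case $\gamma=c_0\sqrt{np\log n}$ and $c_2(\log n)^{-1/2}<\varepsilon<1$. There $\gamma\varepsilon\ge c_0c_2\sqrt{c_1\log n}$, which is at least $4\kappa_2$ once $c_1$ is large. That theorem also needs $c_1$ to be large, since it is deduced from \cite[Proposition 2.2]{CCW}, which assumes this.
\end{remark}

The noise can be removed at the end of the argument. For the logistic link, this recovers the entrywise bound of \cite{CFMW} with one comparison per edge and bounded scores.

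\begin{corollary}\label{cor:nonprivate}
Let $\gamma=c_0\sqrt{np\log n}$ and $p\ge c_1\log n/n$, with $c_1$ large enough. Then $\widehat\bth=\argmin_\bth\cR(\bth;y)$ satisfies $\|\widehat\bth-\bth^*\|_\infty\lesssim\sqrt{\log n/(np)}$ with probability at least $1-7n^{-5}$.
\end{corollary}

\subsubsection{The Edge DP Lower Bound}

The rate in \eqref{eq:main} is optimal. In \cite{CCW} this is deduced from a lower bound for top-$k$ recovery. We give a direct proof by the packing and coupling method of \cite{HT,ASZ}.

\begin{theorem}\label{thm:lower}
Let $n\ge64$, $0<\varepsilon\le1$ and $\delta\le\varepsilon/(8\sqrt n)$. Every $(\varepsilon,\delta)$ edge DP estimator $M$ satisfies
\[
\sup_{\bth\in\Theta}\E_\bth\|M-\bth\|_\infty\gtrsim\min\bigg\{1,\ \sqrt{\frac{\log n}{np}}+\frac{\log n}{np\varepsilon}\bigg\}.
\]
\end{theorem}

The proof only reverses outcomes, so it also applies under the narrower adjacency of \cite{CCW}. For large $n$, the condition on $\delta$ includes the range $\varepsilon\gtrsim1/\log n$, $\delta\lesssim1/n$ of \cite[Theorem 2.2]{CCW}.

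\section{Optimal Ranking under Individual Differential Privacy}\label{sec:individual}

\subsection{Problem Formulation under Individual DP}

Now each of $m$ users makes $L$ comparisons. The $mL$ comparisons are independent. Each is made on a uniformly random pair, with the winner drawn according to $F$ as before. Individual DP requires the privacy inequality for any two data sets that differ in the comparisons of one user. The expected number of comparisons per item is $d=2mL/n$.

\subsection{Parametric Estimation under Individual DP}

\begin{theorem}\label{thm:individual}
For every $c_0>0$ there are $c_1,C>0$, depending only on $c_0,\kappa_1,\kappa_2$, with the following property. Suppose that $0<\varepsilon\le1$, $m\ge c_1n\log n/\varepsilon$, $\lambda=8L\kappa_1/\varepsilon$ and
\[
4L\kappa_2/\varepsilon\le\gamma\le c_0\big(\sqrt{d\log n}+L\log n/\varepsilon\big).
\]
Then $\tth$ is $(\varepsilon,0)$ individual DP. With $\bar\theta$ the average of its coordinates, with probability at least $1-6n^{-5}$,
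\[
\|\tth-\bar\theta\bm 1-\bth^*\|_\infty\le C\bigg(\sqrt{\frac{n\log n}{mL}}+\frac{n\log n}{m\varepsilon}\bigg),\qquad
|\bar\theta|\le\frac{12\lambda}{\gamma}\sqrt{\frac{\log n}{n}} .
\]
Moreover, Theorem \ref{thm:lower} holds for individual DP with $d$ in place of $np$. So the first bound is optimal when $L$ is bounded.
\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{CCW}, for fixed $L$ and $\varepsilon\gtrsim(\log n)^{-1/2}$, is stated with $\gamma=8L\kappa_2/\varepsilon$ but proved with $\gamma\asymp\sqrt{d\log n}$. Both choices are allowed above. With the second, $|\bar\theta|\lesssim\lambda/\sqrt{nd}\lesssim\sqrt{\log n/d}$, so $\tth$ itself attains the rate. With the first, centering is necessary for large $m$, because the law of $\bar\theta=-\bar w/\gamma$ does not depend on $m$. Centering does not affect privacy.
\end{remark}

\section{Discussion}\label{sec:discussion}

The proof uses two properties of the problem. The records are independent, which turns privacy into a statement about the comparison graph. Also, every comparison pulls an extreme coordinate of the error toward the others. We mention two limits of the method.

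\medskip\noindent
{\bf Fixed comparison graphs}. We need every pair to have a chance of being compared. The argument gives nothing for a general deterministic graph, where the results of \cite{YM,HLX} apply.

\medskip\noindent
{\bf Finer asymptotics}. Our constants are explicit but not sharp. The exact recovery thresholds of \cite{CGZ} and the confidence intervals of \cite{XG} rest on an expansion of each coordinate. We do not know whether conditioning on the output also shortens those proofs.

\appendix

\section{Proofs for Section \ref{sec:edge}}\label{app:edge}

\subsection{Proof of Proposition \ref{prop:privacy}}\label{app:privacy}

By (A2), $\gamma\bm I\preceq\nabla^2\cR(\cdot\,;y)$ and this Hessian is bounded. So $\nabla\cR(\cdot\,;y)$ is a differentiable bi-Lipschitz bijection of $\R^n$. Since $\nabla\cR(\tth;y)=-\bm w$, a change of variables gives
\[
f_y(\bm t)=(2\lambda)^{-n}\exp\big(-\|\nabla\cR(\bm t;y)\|_1/\lambda\big)\det\nabla^2\cR(\bm t;y).
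\]
Add a comparison $(a,b)$ to a data set $z$, and put $\bm v=\bm e_a-\bm e_b$. The gradient changes by $\ell'(t_a-t_b)\bm v$, which has $\ell_1$ norm at most $2\kappa_1$. The Hessian $\bm H$ changes by $\ell''(t_a-t_b)\bm v\bm v^\top$, so its determinant is multiplied by $1+\ell''(t_a-t_b)\bm v^\top\bm H^{-1}\bm v\in[1,1+2\kappa_2/\gamma]$. Hence
\[
e^{-\varepsilon/4}\le e^{-2\kappa_1/\lambda}\le\frac{f_{z+(a,b)}(\bm t)}{f_z(\bm t)}\le e^{2\kappa_1/\lambda+2\kappa_2/\gamma}\le e^{3\varepsilon/4}.
\]
If $y$ and $y'$ each extend $z$ by at most one comparison, then $f_y\le e^{3\varepsilon/4}f_z\le e^\varepsilon f_{y'}$. \qed

\subsection{Proof of Proposition \ref{prop:accuracy}}\label{app:accuracy}

We suppress $y$ and write $\bm g=\nabla\cL(\bth^*)$. A comparison between $i$ and $j$ contributes $\psi(\theta_i-\theta_j)$ to $\partial_i\cL(\bth)$, where
\begin{equation}\label{eq:psi}
\psi(x)=\ell'(x)\ \text{ if $i$ won},\qquad \psi(x)=-\ell'(-x)\ \text{ if $i$ lost}.
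\end{equation}
In both cases $\psi$ is increasing, $|\psi|\le\kappa_1$, and $\psi'\ge1/\kappa_2$ on $[-4,4]$.

\subsubsection{The main proof}

We use two lemmas, proved in Appendix \ref{app:lemmas}. The first says that events selected by a private output occur about as often as events fixed in advance. The second collects routine tail bounds.

\begin{lemma}\label{lem:decouple}
Let $X=(X_1,\dots,X_K)$ have independent coordinates, each taking finitely many values. Given $X=x$, let $T$ have a positive density $f_x$, and suppose $f_x\le e\cdot f_{x'}$ whenever $x$ and $x'$ differ in one coordinate. Let $E_s(t)$ be sets, depending measurably on $t$, such that $\sum_s\Pro(X_s\in E_s(t))\ge\mu$ for every fixed $t$. Then $N=\#\{s:X_s\in E_s(T)\}$ satisfies
\[
\Pro(N\le\mu/10)\le e^{-\mu/10}.
\]
\end{lemma}

\begin{lemma}\label{lem:tails}
If $d\ge\log n$, then with probability at least $1-5n^{-5}$,
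\[
\|\bm g\|_\infty\le7\kappa_1\sqrt{d\log n},\qquad \|\bm w\|_\infty\le6\lambda\log n,\qquad |\bar w|\le12\lambda\sqrt{\log n/n}.
\]
\end{lemma}

\noindent
{\bf Step 1: an extreme item has many distant opponents}. Let $\omega=\max_ju_j-\min_ju_j$. Each $u_j$ is at distance at least $\omega/2$ from the maximum or from the minimum. So there are an index $i$ at which $\bm u$ is maximal or minimal, and a set $S\subseteq[n]\setminus\{i\}$, such that
\[
|S|\ge n/2,\qquad |u_i-u_j|\ge\omega/2\quad\text{for all }j\in S.
\]
Take the first such $(i,S)$ in a fixed order. As $\bth^*$ is deterministic, $(i,S)$ is a function of $\tth$ alone. Let $N$ be the number of comparisons between $i$ and $S$.

Apply Lemma \ref{lem:decouple} with $X$ the records, $T=\tth$, and $E_s(\bm t)$ the set of comparisons between $i(\bm t)$ and $S(\bm t)$. Its density condition is Proposition \ref{prop:privacy} with $\varepsilon=1$. For fixed $\bm t$ the expected number of such comparisons is $p|S(\bm t)|\ge d/2$, so we may take $\mu=d/2$. Therefore
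\begin{equation}\label{eq:count}
\Pro(N\le d/20)\le e^{-d/20}\le n^{-5}.
\end{equation}

\noindent
{\bf Step 2: the stationarity equation of that item}. We have $\nabla\cL(\tth)+\gamma\tth+\bm w=\bm 0$. The coordinates of $\nabla\cL$ and of $\bth^*$ sum to zero, so averaging gives $\bar u=-\bar w/\gamma$. The $i$th equation can therefore be written as
\begin{equation}\label{eq:stationary}
\big[\partial_i\cL(\tth)-\partial_i\cL(\bth^*)\big]+\gamma(u_i-\bar u)=-\big(g_i+w_i-\bar w+\gamma\theta_i^*\big).
\end{equation}
By \eqref{eq:psi}, a comparison between $i$ and $j$ contributes to the bracket the term
\[
\psi(x+u_i-u_j)-\psi(x),\qquad x=\theta_i^*-\theta_j^*\in[-2,2].
\]
This term has the sign of $u_i-u_j$, and its absolute value is at least $\min(|u_i-u_j|,2)/\kappa_2$. Thus all terms on the left of \eqref{eq:stationary}, including $\gamma(u_i-\bar u)$, are nonnegative if $u_i$ is maximal and nonpositive if $u_i$ is minimal. Keeping only the $N$ comparisons with $S$ gives
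\begin{equation}\label{eq:key}
\frac{N}{\kappa_2}\min\Big(\frac\omega2,\,2\Big)\le\|\bm g\|_\infty+2\|\bm w\|_\infty+\gamma .
\end{equation}

With probability at least $1-6n^{-5}$, we have both $N>d/20$ and the bounds of Lemma \ref{lem:tails}. The right side of \eqref{eq:key} is then at most $B$, so $\min(\omega/2,2)\le20\kappa_2B/d<2$. Hence $\|\bm u-\bar u\bm 1\|_\infty\le\omega\le40\kappa_2B/d$. The bound on $|\bar u|=|\bar w|/\gamma$ follows from Lemma \ref{lem:tails}. \qed

\subsubsection{Proofs of the two lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:decouple}]
Fix $t$. Let $Q(x)\propto\Pro(X=x)f_x(t)$ be the conditional law of $X$ given $T=t$, and put $q_s=\Pro(X_s\in E_s(t))$. When only $x_s$ varies, the weight $f_x(t)$ changes by a factor of at most $e$. By independence under $\Pro$,
\[
Q\big(X_s\in E_s(t)\ \big|\ (X_r)_{r\ne s}\big)\ge q_s/e .
\]
Now $2^{-N}$ is a product of factors, the $s$th of which is $1/2$ if $X_s\in E_s(t)$ and $1$ otherwise. Removing the factors one at a time by conditioning gives
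\[
\E_Q\,2^{-N}\le\prod_s\Big(1-\frac{q_s}{2e}\Big)\le e^{-\mu/(2e)}.
\]
By Markov's inequality, $Q(N\le\mu/10)\le2^{\mu/10}e^{-\mu/(2e)}\le e^{-\mu/10}$. Average over $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tails}]
Fix $i$. By \eqref{eq:psi}, $g_i$ is a sum of independent terms $Z_s$, one for each record, with $|Z_s|\le\kappa_1$. They are centered, because $F(x)\ell'(x)-F(-x)\ell'(-x)=F'(-x)-F'(x)=0$ by (A0). The expected number of comparisons involving $i$ is at most $d$, so $\sum_s\E Z_s^2\le\kappa_1^2d$. Take $a=\kappa_1^{-1}\sqrt{\log n/d}\le\kappa_1^{-1}$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we get $\E e^{\pm ag_i}\le e^{a^2\kappa_1^2d}=n$. Hence $\Pro(|g_i|>7a^{-1}\log n)\le2n^{-6}$.

Next, $\Pro(|w_i|>6\lambda\log n)=n^{-6}$. Finally, for $b=(2\lambda)^{-1}\sqrt{\log n/n}$ we have
\[
\E e^{\pm bn\bar w}=(1-b^2\lambda^2)^{-n}\le e^{2nb^2\lambda^2}\le n,
\]
so $\Pro(n|\bar w|>6b^{-1}\log n)\le2n^{-5}$. A union bound completes the proof.
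\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Privacy is Proposition \ref{prop:privacy}. Put $r=\sqrt{\log n/d}+\log n/(d\varepsilon)$. The hypotheses give
\[
d\ge c_1\log n,\qquad B/d\le(96\kappa_1+c_0)\,r,\qquad r\le c_1^{-1/2}+c_1^{-1}.
\]
So Proposition \ref{prop:accuracy} applies when $c_1$ is large. Since $\lambda/\gamma\le2\kappa_1/\kappa_2$ and $d\le n$, both bounds in \eqref{eq:accuracy} are $\lesssim r$. Their sum bounds $\|\bm u\|_\infty$. \qed

\subsection{Proof of Corollary \ref{cor:nonprivate}}

For large $c_1$, Theorem \ref{thm:main} applies with $\varepsilon=1$ and gives $\|\tth-\bth^*\|_\infty\lesssim\sqrt{\log n/d}$. The difference $\bm v=\tth-\widehat\bth$ satisfies $\nabla\cL(\tth)-\nabla\cL(\widehat\bth)+\gamma\bm v=-\bm w$. Consider this equation at an index $i$ maximizing $|v_i|$. As in Step 2, every nonzero term on the left has the sign of $v_i$, so $\|\bm v\|_\infty\le\|\bm w\|_\infty/\gamma$. With probability at least $1-n^{-5}$, this is at most $48\kappa_1\log n/\gamma\lesssim\sqrt{\log n/d}$. \qed

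\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Let $d=np$ and
\[
h=\min\bigg\{1,\ \max\bigg(\frac1{\kappa_1}\sqrt{\frac{\log n}{d}},\ \frac{\log n}{2\kappa_1d\varepsilon}\bigg)\bigg\},\qquad
\Delta=F(h)-\frac12\le\frac{\kappa_1h}{4}.
\]
For $k\in[n]$, let $\Pro_k$ be the law of the data and the output under $\bth^k=h(\bm e_k-\bm 1/n)\in\Theta$. Let $\Pro_0$ be their law under $\bth=\bm 0$. The two models differ only in that item $k$ wins its comparisons with probability $1/2+\Delta$ instead of $1/2$. The events $A_k=\{\|M-\bth^k\|_\infty<h/2\}$ are disjoint, so $\Pro_0(A_k)\le1/n$ for some $k$. It suffices to prove $\Pro_k(A_k)\le1/2$, since the risk at $\bth^k$ is then at least $h/4$. One of two cases holds.

Suppose $h\le\kappa_1^{-1}\sqrt{\log n/d}$. The likelihood ratio of $\Pro_k$ to $\Pro_0$ has second moment $(1+4p\Delta^2)^{n-1}\le e^{4d\Delta^2}\le n^{1/4}$ under $\Pro_0$. By Cauchy--Schwarz, $\Pro_k(A_k)\le n^{-3/8}\le1/2$.

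Suppose $h\le\log n/(2\kappa_1d\varepsilon)$. Couple the two data sets so that they compare the same pairs and differ in $D$ outcomes, with $\E D\le d\Delta\le\log n/(8\varepsilon)$. By Markov's inequality, $e^{\varepsilon D}\le\sqrt n$ with probability at least $3/4$. For fixed data sets $y,y'$ differing in $D$ outcomes, iterating the definition of privacy gives
\[
\Pro(M(y)\in A)\le e^{\varepsilon D}\big(\Pro(M(y')\in A)+\delta/\varepsilon\big).
\]
Averaging over the coupling yields $\Pro_k(A_k)\le1/4+\sqrt n\,(1/n+\delta/\varepsilon)\le1/2$. \qed

\section{Proofs for Section \ref{sec:individual}}\label{app:individual}

\subsection{Proof of Theorem \ref{thm:individual}}

Proposition \ref{prop:privacy} holds with $\varepsilon/L$ in place of $\varepsilon$. Replacing a user's $L$ comparisons one at a time shows that $\tth$ is $(\varepsilon,0)$ individual DP.

For accuracy, take the records to be the $mL$ comparisons. They are independent, and changing one gives an adjacent data set. Apart from this and the law of the outcome given the pair, Appendix \ref{app:accuracy} uses the sampling scheme in two places. Step 1 needs each pair to be compared at least $d/n$ times in expectation. Lemma \ref{lem:tails} needs each item to be compared at most $d$ times in expectation. Here these expectations are $d/(n-1)$ and $d$, so Proposition \ref{prop:accuracy} holds with $d=2mL/n$.

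Put
\[
r=\sqrt{\frac{\log n}{d}}+\frac{L\log n}{d\varepsilon}=\sqrt{\frac{n\log n}{2mL}}+\frac{n\log n}{2m\varepsilon}.
\]
As in Appendix \ref{app:main}, we have $d\ge c_1\log n$, $B/d\le(96\kappa_1+c_0)r$ and $r\le c_1^{-1/2}+c_1^{-1}$. Since $\bar u=\bar\theta$, the two upper bounds follow from \eqref{eq:accuracy}.

For the lower bound, repeat Appendix \ref{app:lower}. The second moment of the likelihood ratio is now $(1+8\Delta^2/n)^{mL}\le e^{4d\Delta^2}$, and the coupling has $\E D=d\Delta$. Reversing one outcome changes the data of one user, so the rest of that proof is unchanged. \qed

\end{document}
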